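\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\vec}[1]{\mathbf{#1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathsf T}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\fl}{\operatorname{fl}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\sa}{\mathsf a}
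\newcommand{\sbb}{\mathsf b}
\newcommand{\scc}{\mathsf c}

\title{Backward stability of the Lanczos algorithm,\\ uniformly in the iteration count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Greenbaum's theorem interprets a finite precision Lanczos run as an exact run on a matrix with eigenvalues in small intervals around those of $\vec A$. The intervals widen as the run gets longer, and in general they must. We prove a backward stability theorem in which the iteration count does not appear: the weight of the backward model decays exponentially with the distance from the spectrum of $\vec A$. The decay scale is $\eps\norm{\vec A}$ for unbiased rounding errors of size $\eps$, and $\eps^{2/3}\norm{\vec A}$ for arbitrary ones. Both scales are optimal. As a consequence, with unbiased errors the Lanczos method solves any symmetric system, definite or not, at the Chebyshev rate and to a nearly backward stable residual whenever $\kappa\eps\log(1/\eps)$ is small. The proof follows the drift of a quadratic polynomial that the exact recurrence conserves.
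\end{abstract}

\section{Introduction}

Let $\vec A$ be a real symmetric $n\times n$ matrix. Without rounding errors, the Lanczos algorithm turns a starting vector into orthonormal vectors $\vec V_k=[\vec v_1,\ldots,\vec v_k]$ and a tridiagonal matrix $\vec T_k$ with
\[
 \vec A\vec V_k=\vec V_k\vec T_k+\beta_k\vec v_{k+1}\vec e_k^\T .
\]
The spectral measure of $(\vec T_k,\vec e_1)$ is then the $k$-point Gauss rule for that of $(\vec A,\vec v_1)$. Most convergence results for Lanczos-based methods rest on this fact.

Rounding errors of relative size $\eps$ destroy the orthogonality and change $\vec T_k$ completely, yet the algorithm keeps working; see \cite{MS06} for a survey. Paige found what survives locally and how orthogonality is lost \cite{Pai76,Pai80}. Greenbaum showed that the computed $\vec T_k$ is the exact output for a larger matrix whose eigenvalues lie in small intervals around $\spec(\vec A)$ \cite{Gre89}. Her radius involves $\eps^{1/4}$ and powers of $k$. Building on Paige's augmentation \cite{Pai10}, Chen recently obtained the radius $\mathrm{poly}(k)\,\eps\norm{\vec A}$ by a short dilation argument \cite{Che26}. Sinha extended that construction to block Lanczos \cite{Sin26}, and Knyazev optimized its perturbation and gave lower bounds for individual runs \cite{Kny26}. For quadrature, matrix functions and linear systems, see \cite{Kni96,DGK98,MMS18,Pai19}.

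The a priori bounds in these works all deteriorate as $k$ grows. For a theorem of Greenbaum's form this cannot be avoided: the radius can be as large as $k\eps\norm{\vec A}$, and it can be unbounded even when the errors are random (Example~\ref{ex:walk}). The loss matters. An indefinite system with condition number $\kappa$ may need more than $\kappa$ steps, so the intervals reach the origin already at $\kappa\approx\eps^{-1/2}$. On the other hand, experiments suggest that very narrow clusters, of width proportional to the precision, describe what is observed \cite{GS92,Che26,Kny26}. This raises the question of whether Lanczos is backward stable in a sense that does not depend on how long it runs.

\subsection{Aim and organization}

We show that it is. Two changes of viewpoint are needed:
\begin{enumerate}
\item[(i)] the backward model may have eigenvalues far from $\spec(\vec A)$, provided they carry exponentially little weight, and
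\item[(ii)] the model is the computed tridiagonal matrix itself, taken at any sufficiently late step.
\end{enumerate}
Let $\norm{\vec A}=1$. Our main result, Theorem~\ref{thm:main}, bounds the weight that the model places at depth $t$ or more inside any gap of $\spec(\vec A)$ by
\[
 C\exp(-ct/\eps)\quad\text{for unbiased errors},
 \qquad
 C\exp(-ct^{3/2}/\eps)\quad\text{for arbitrary errors}.
\]
The first bound holds in expectation. The constants are absolute, and there is no restriction such as $k\eps<1$. The theorem also shows that the weights of the model match those of $(\vec A,\vec v_1)$ at every resolution logarithmically coarser than $\eps$, respectively $\eps^{2/3}$. Neither scale can be improved.

Unbiased errors are those produced by stochastic rounding. Rounding to nearest is covered only by the bounds for arbitrary errors, and for short runs the radius of \cite{Che26} is smaller than $\eps^{2/3}$.

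Section~\ref{sec:setup} fixes the error model. Section~\ref{sec:local} bounds the local errors and introduces a polynomial that is conserved when they vanish. Section~\ref{sec:drift} bounds its drift. Section~\ref{sec:backward} proves the backward theorem and applies it to linear systems. Section~\ref{sec:examples} shows that the scales are sharp.

\subsection{Notation}

The letters $c,C$ denote positive absolute constants that may change between occurrences. The constants hidden in $\lesssim$ and $O(\cdot)$ are also absolute. In particular, they do not depend on $k$, $n$ or the spectrum. Norms are Euclidean, $(\cdot)^\T$ is the transpose without conjugation, and $\dist(x)$ is the distance from $x$ to $\spec(\vec A)$. A \emph{gap} is a connected component of $\mathbb R\setminus\spec(\vec A)$, bounded or not. A \emph{Jacobi matrix} is a finite real symmetric tridiagonal matrix with positive off-diagonal entries.

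\section{Setup}\label{sec:setup}

\subsection{Arithmetic}

We study the standard implementation, without reorthogonalization. The vector $\vec v_1$ is obtained by normalizing the starting vector, $\vec v_0=\vec 0$, $\beta_0=0$, and step $j$ computes
\begin{gather*}
 \vec w_j=\fl\bigl(\fl(\vec A\vec v_j)-\beta_{j-1}\vec v_{j-1}\bigr),\qquad
 \alpha_j=\fl(\vec v_j^\T\vec w_j),\\
 \vec z_j=\fl(\vec w_j-\alpha_j\vec v_j),\qquad
 (\beta_j,\vec v_{j+1})=\textsc{normalize}(\vec z_j).
\end{gather*}
If $\vec z_j=\vec 0$, the run terminates with $\beta_j=0$ and $\vec v_{j+1}=\vec 0$. We use the kernel model of \cite{Che26}, without its assumption that $k\eps$ is small. The model is invariant under scaling, so \emph{we assume $\norm{\vec A}=1$ throughout}.

\begin{assumption}[Accurate kernels]\label{ass:kernels}
The errors in $\fl(\vec x^\T\vec y)$, $\fl(\vec x-\alpha\vec y)$ and $\fl(\vec A\vec x)$ have size at most $\eps\norm{\vec x}\norm{\vec y}$, $\eps(\norm{\vec x}+|\alpha|\norm{\vec y})$ and $\eps\norm{\vec A}\norm{\vec x}$, respectively. Normalizing $\vec z\neq\vec0$ returns $\beta>0$ and $\vec v$ with $\norm{\beta\vec v-\vec z}\le\eps\norm{\vec z}$ and $|\vec v^\T\vec v-1|\le\eps$. The parameter $\eps>0$ is below a small absolute constant.
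\end{assumption}

As usual, $\eps$ absorbs the dependence of the kernels on the dimension.

\subsection{The computed recurrence}

Let $\vec T_k$ have diagonal $\alpha_1,\ldots,\alpha_k$ and off-diagonal $\beta_1,\ldots,\beta_{k-1}$, and let $\mu_k$ be the spectral measure of $(\vec T_k,\vec e_1)$. We regard the run as continuing until it terminates, possibly forever. A run that was stopped early can be continued with all further errors equal to zero. If the run terminates at step $k_*$, we put $\vec T_k=\vec T_{k_*}$ for $k>k_*$; otherwise $k_*=\infty$. The index $j$ of a step always satisfies $j\le k_*$.

The local errors are $p_0=0$ and
\begin{equation}\label{eq:local}
\begin{gathered}
 \vec f_j=\vec A\vec v_j-\beta_{j-1}\vec v_{j-1}-\alpha_j\vec v_j-\beta_j\vec v_{j+1},\\
 g_j=\vec v_j^\T\vec v_j-1,\qquad p_j=\beta_j\vec v_j^\T\vec v_{j+1}.
\end{gathered}
\end{equation}

\begin{assumption}[Unbiased errors]\label{ass:unbiased}
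The vector $\vec v_1$ is given, everything computed in steps $1,\ldots,j$ is measurable with respect to the $j$th member of a filtration $(\mathcal F_j)$, and $\E[\vec f_j\mid\mathcal F_{j-1}]=\vec 0$.
\end{assumption}

The vector $-\vec f_j$ is the sum of the errors in the product, the two vector updates and the division by $\beta_j$. Under stochastic rounding each of these has conditional mean zero; see \cite{CHM21}, whose martingale viewpoint we borrow. No independence is needed, and the errors in inner products and norms may be biased. A quantity attached to step $j$ is \emph{predictable} if it is determined by the first $j-1$ steps.

We treat two cases together. In the \emph{arbitrary case} only Assumption~\ref{ass:kernels} holds, expectations are to be omitted, and events said to be likely are certain. In the \emph{unbiased case} both assumptions hold. Define
\[
 I(t)=\begin{cases}t/\eps&\text{in the unbiased case},\\ t^{3/2}/\eps&\text{in the arbitrary case}.\end{cases}
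\]

\section{Local errors}\label{sec:local}

\subsection{Uniform local bounds}

Only the first $O(1/\eps)$ steps will need to be analyzed. In this range the local errors obey bounds with absolute constants, as in \cite{Pai76}.

\begin{lemma}[Local bounds]\label{lem:local}
There is an absolute constant $c_0\in(0,1)$ such that, with $K:=\lfloor c_0/\eps\rfloor$, every step $j\le K$ satisfies
\[
 |\alpha_j|,\ \beta_j\le2,\qquad \norm{\vec f_j},\ |g_j|,\ |p_j|\lesssim\eps .
\]
In particular $\norm{\vec T_K}\le6$.
\end{lemma}

\begin{proof}
We use induction on $j$. Since $\beta_{j-1}\le2$, the quantities $\vec w_j,\alpha_j,\vec z_j,\beta_j$ are $O(1)$. So each kernel in step $j$ errs by $O(\eps)$, and $\norm{\vec f_j}\lesssim\eps$. Also $p_j=\vec v_j^\T\vec w_j-\alpha_j(1+g_j)+O(\eps)=O(\eps)$, and $\alpha_j=\vec v_j^\T\vec A\vec v_j-p_{j-1}+O(\eps)$ has modulus at most $2$.

Put $\vec r_j=\beta_j\vec v_{j+1}$ and $E_j=\norm{\vec r_j}^2-\vec r_j^\T\vec A\vec v_j$, with $E_0=0$. The inner product of the definition of $\vec f_j$ with $\vec r_j-\beta_{j-1}\vec v_{j-1}$ gives $E_j=E_{j-1}+O(\eps)$. Hence $\norm{\vec r_j}^2-\norm{\vec r_j}\norm{\vec v_j}\le Cj\eps\le1/2$ if $c_0$ is small, and $\beta_j\le2$ follows.
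\end{proof}

\subsection{A conserved polynomial}

Fix $\zeta=x+\ii h$ with $|x|\le12$ and $0<h\le1$, and let $\vec R=(\vec A-\zeta)^{-1}$. Consider the scalar recurrence with the computed coefficients,
\begin{equation}\label{eq:rec}
 \beta_{j-1}\chi_{j-1}+\alpha_j\chi_j+\beta_j\chi_{j+1}=\zeta\chi_j .
\end{equation}
Let $\psi_j=\psi_j(\zeta)$ be the solution with $\psi_0=0$ and $\psi_1=1$. These are the orthonormal polynomials of the run. Their zeros are real, so $\psi_j\ne0$.

For $M\in\mathbb C$, let $\chi_j=\chi_j(M)$ be the solution with $\chi_1=M$ and with the product $\beta_0\chi_0$ read as $-1$. Then $\chi_j$ is affine in $M$ with slope $\psi_j$. At a terminal step the product $\beta_j\chi_{j+1}$ is defined by \eqref{eq:rec}. Set $\vec W_0=-\vec v_1$, $\Phi_0(M)=\vec v_1^\T\vec R\vec v_1-M$, and
\[
 \vec W_j=\chi_j\beta_j\vec v_{j+1}-\beta_j\chi_{j+1}\vec v_j,\qquad
 \Phi_j(M)=\vec W_j^\T\vec R\vec W_j+\beta_j\chi_j\chi_{j+1}.
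\]
Each $\Phi_j$ is a polynomial of degree at most two. Its increments involve only local errors, however badly orthogonality has been lost.

\begin{lemma}[Conservation law]\label{lem:conserve}
With $e_j=\vec f_j^\T\vec R\vec f_j-\vec v_j^\T\vec f_j+p_j-p_{j-1}$,
\[
 \Phi_j-\Phi_{j-1}=-2\chi_j\vec f_j^\T\vec R\vec W_{j-1}+e_j\chi_j^2
 +g_j\chi_j(\beta_{j-1}\chi_{j-1}-\beta_j\chi_{j+1}).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:local} and \eqref{eq:rec}, $\widetilde{\vec W}:=\vec W_j+\chi_j\vec f_j$ equals $\vec W_{j-1}+\chi_j(\vec A-\zeta)\vec v_j$. Therefore
\begin{align*}
 \widetilde{\vec W}^\T\vec R\widetilde{\vec W}-\vec W_{j-1}^\T\vec R\vec W_{j-1}
 &=\chi_j\vec v_j^\T(\vec W_j+\vec W_{j-1}+\chi_j\vec f_j),\\
 \vec W_j^\T\vec R\vec W_j-\widetilde{\vec W}^\T\vec R\widetilde{\vec W}
 &=-2\chi_j\vec f_j^\T(\vec R\vec W_{j-1}+\chi_j\vec v_j)+\chi_j^2\vec f_j^\T\vec R\vec f_j .
\end{align*}
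Add these and substitute
\[
 \vec v_j^\T(\vec W_j+\vec W_{j-1})=\chi_j(p_j-p_{j-1})+(1+g_j)(\beta_{j-1}\chi_{j-1}-\beta_j\chi_{j+1}).\qedhere
\]
\end{proof}

We follow $\Phi_j$ through three numbers: its coefficient $q_j$ of $M^2$, its discriminant $\Delta_j$, and the root $M_j$ at which $\Phi_j'=-\sqrt{\Delta_j}$ (principal branch), when that root exists. Initially $q_0=0$, $\Delta_0=1$ and $M_0=\vec v_1^\T\vec R\vec v_1$.

\begin{remark}
Three-term recurrences for vectors constrained to a sphere are known to be integrable, and $\Delta_j$ is an invariant of the kind that appears in Ragnisco's discrete Neumann system \cite{Rag92}. In our analysis Lemma~\ref{lem:conserve} takes the place of the Gram matrix commutator of \cite{Pai76,Che26}.
\end{remark}

\section{Drift of the conserved polynomial}\label{sec:drift}

The key point is to measure time by the growth of the polynomials $\psi_j$ instead of by the number of steps. Define the predictable quantities
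\[
 N_j=\sum_{i\le j}|\psi_i|^2,\quad
 \theta_j=\frac{|\psi_j|^2}{N_j},\quad
 \vartheta_j=\frac{|\psi_{j-1}|^2+|\psi_j|^2}{N_j},\quad
 \rho_j=\frac h{\theta_j},\quad
 \ell_j=\frac{\beta_{j-1}\psi_{j-1}}{\psi_j}.
\]
We will show that $\Phi_j$ changes little until $\log N_j$ is of order $I(h)$.

\subsection{Local coordinates}

Put $d_j=\zeta-\alpha_j-\ell_j$ and $S_j(M)=h^{-1}\Im(\beta_{j-1}\chi_{j-1}\bar\chi_j)$. Multiply \eqref{eq:rec} by $\bar\chi_j$ and take imaginary parts, and do the same for $\psi$. This gives
\begin{equation}\label{eq:flux}
 S_1=\frac{\Im M}h,\quad S_{j+1}=S_j-|\chi_j|^2,\quad
 \Im\ell_j=-(1-\theta_j)\rho_j,\quad \Im d_j=\rho_j .
\end{equation}
For $j\le K$ it follows that $hN_{j-1}\le2|\psi_{j-1}\psi_j|$. Also $\theta_j\le\log(N_j/N_{j-1})$ for $j\ge2$. Hence
\begin{equation}\label{eq:clock}
 \vartheta_j\ge h/2,\qquad \theta_j|\ell_j|\le\vartheta_j,\qquad
 \sum_{i\le j}\vartheta_i\le2(1+\log N_j).
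\end{equation}

At step $j$ we replace $M$ by the predictable affine coordinate $u=\rho_j\psi_j\chi_j(M)$, for which $|du/dM|=hN_j$. The Wronskian $\psi_j\beta_j\chi_{j+1}-\chi_j\beta_j\psi_{j+1}$ is identically $1$, so
\[
 \beta_{j-1}\chi_{j-1}/\chi_j=\ell_j-\rho_j/u,\qquad \beta_j\chi_{j+1}/\chi_j=d_j+\rho_j/u .
\]
With \eqref{eq:flux} this yields
\begin{equation}\label{eq:disc}
 h^2N_jS_j=\Im u-(1-\theta_j)|u|^2,\qquad h^2N_jS_{j+1}=\Im u-|u|^2 .
\end{equation}
Thus $u$ maps the classical Weyl disc $\{S_{j+1}\ge0\}$ \cite{Akh65} onto the fixed disc $|u|^2\le\Im u$.

Let $\vec X^-(z)=z\vec v_j-\beta_{j-1}\vec v_{j-1}$, $\vec X^+(z)=z\vec v_j-\beta_j\vec v_{j+1}$ and $P^\pm(z)=(\vec X^\pm)^\T\vec R\vec X^\pm+z$. In the coordinate $u$, the polynomials before and after step $j$ become
\begin{align*}
 F^-(u)&:=\rho_j\psi_j^2\Phi_{j-1}(M)=\rho_j^{-1}u^2P^-(\ell_j-\rho_j/u)=\sa+\sbb^-u+\scc^-u^2,\\
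 F^+(u)&:=\rho_j\psi_j^2\Phi_{j}(M)=\rho_j^{-1}u^2P^+(d_j+\rho_j/u)=\sa+\sbb^+u+\scc^+u^2,
\end{align*}
where $\sa=\sa_j=\rho_j\vec v_j^\T\vec R\vec v_j$. The passage from $\Phi$ to $F$ preserves first derivatives and discriminants, and $\disc P^+=\Delta_j$. Up to a common predictable factor of modulus one, $\scc^-$ and $\scc^+$ are $q_{j-1}/(hN_j)$ and $q_j/(hN_j)$.

Finally, $\overline{\vec X^\pm}=\vec X^\pm-2\ii(\Im z)\vec v_j$, and $\Im(\bar{\vec X}^\T\vec R\vec X)=h\norm{\vec R\vec X}^2$ for every vector $\vec X$. Hence
\begin{equation}\label{eq:ward}
 h\norm{\vec R\vec X^\pm(z)}^2=\Im P^\pm(z)-(\Im z)\Re (P^\pm)'(z).
\end{equation}

\subsection{One step}

Let $\sigma>0$ be a sufficiently small parameter. It will be fixed as an absolute constant in Lemma~\ref{lem:gap}. Until then, implied constants do not depend on it.

\begin{lemma}[Increments]\label{lem:step}
Suppose that $j\le K$, $\eps/h\le\sigma$, $|q_{j-1}|\le2\sigma hN_j$ and $|\Delta_{j-1}-1|\le\sigma$. Then:
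\begin{enumerate}
\item[(a)] $|\sa|\lesssim1$, $\sbb^\pm=-1+O(\sigma)$ and $\scc^\pm=O(\sigma)$. The roots $M_{j-1}$ and $M_j$ exist, and their coordinates $u^-$ and $u^+$ both equal $\sa(1+O(\sigma))$.
\item[(b)] The differences $\sbb^+-\sbb^-$, $\scc^+-\scc^-$, $u^+-u^-$, and the three numbers
\begin{equation}\label{eq:three}
 \frac{q_j-q_{j-1}}{hN_j},\qquad \Delta_j-\Delta_{j-1},\qquad hN_j(M_j-M_{j-1}),
\end{equation}
each have the form $\vec f_j^\T\vec n_j+O(\eps\vartheta_j/h)$, with $\vec n_j$ predictable and $\norm{\vec n_j}\lesssim\sqrt{\vartheta_j}/h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\vec y=\vec X^-(\ell_j)$, so that $\psi_j\vec W_{j-1}=(u/\rho_j)\vec y-\vec v_j$. Lemma~\ref{lem:conserve} reads
\begin{equation}\label{eq:incr}
\begin{aligned}
 \sbb^+-\sbb^-&=2\vec f_j^\T\vec R\vec v_j-2g_j,\\
 \scc^+-\scc^-&=(\theta_j/h)\bigl(-2\vec f_j^\T\vec R\vec y+e_j+g_j(2\ell_j-\zeta+\alpha_j)\bigr).
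\end{aligned}
\end{equation}
We have $|e_j|\lesssim\eps$, so by \eqref{eq:clock} the terms containing $e_j$ or $g_j$ are $O(\eps\vartheta_j/h)$. The definition of $\sa$, and \eqref{eq:ward} at $z=\ell_j$, give
\begin{equation}\label{eq:norms}
 \norm{\vec R\vec v_j}^2=\theta_jh^{-2}\Im\sa,\qquad
 \theta_j\norm{\vec R\vec y}^2=\Im\scc^--(1-\theta_j)\Re\sbb^- .
\end{equation}
Since $|\scc^-|\le2\sigma$, both differences in \eqref{eq:incr} are $O(\sigma)(1+|\sa|+|\sbb^-|)$.

To bound $\sa$ and $\sbb^-$, consider
\begin{equation}\label{eq:U}
 U(\omega):=\rho_j^{-1}P^+(\Re d_j+\rho_j\omega)=\sa(\omega-\ii)^2+\sbb^+(\omega-\ii)+\scc^+ .
\end{equation}
By \eqref{eq:ward}, $\Im U(\omega)\ge0$ for real $\omega$. The values $\omega=0$ and $\omega=\pm1$ give
\[
 \Im\sa+\Re\sbb^+\le|\scc^+|,\qquad 2|\Re\sa|\le\sqrt2\,|\sbb^+|+|\scc^+| .
\]
As $\Im\sa\ge0$, we get $|\sa|\le2(|\sbb^+|+|\scc^+|)$. For small $\sigma$ this implies $|\sa|\lesssim1+|\sbb^-|$. Now $(\sbb^-)^2=\Delta_{j-1}+4\sa\scc^-$ forces $|\sbb^-|\le2$, and then $\sbb^-=\pm1+O(\sigma)$. The inequality $\Re\sbb^+\le|\scc^+|$ selects the minus sign. The required roots are
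\[
 u^\pm=\frac{2\sa}{\sqrt{(\sbb^\pm)^2-4\sa\scc^\pm}-\sbb^\pm},
\]
which proves (a).

By (a) and \eqref{eq:norms}, the two differences in \eqref{eq:incr} have the form claimed in (b). In particular they are $O(\eps\sqrt{\vartheta_j}/h)$, so their squares are $O(\eps\vartheta_j/h)$. The discriminant and the root are holomorphic functions of $(\sbb,\scc)$ near $(-1,0)$, with bounded first and second derivatives. Taylor expansion at the predictable point $(\sbb^-,\scc^-)$ gives the rest of (b).
\end{proof}

\subsection{Many steps}

\begin{definition}
For $L\ge1$, let $\tau=\tau(\zeta,L)$ be the last step with $N_j\le e^L$. The run is \emph{steady at $(\zeta,L)$} if $\eps/h\le\sigma$, $\tau<K$, and for each of the three sequences in \eqref{eq:three}, all partial sums up to index $\tau$ have modulus at most $\sigma$.
\end{definition}

Suppose these partial sums are at most $\sigma$ up to index $j-1$. Then $|\Delta_{j-1}-1|\le\sigma$. Since $N_i$ increases, summation by parts also gives $|q_{j-1}|\le2\sigma hN_j$. So Lemma~\ref{lem:step} applies at step $j$, and the definition makes sense inductively. A run that is steady at level $L$ is steady at all lower levels.

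\begin{theorem}[Drift bound]\label{thm:drift}
There is an absolute constant $c_1>0$ such that, if $1\le L\le c_1\sigma I(h)$, the run is steady at $(\zeta,L)$ with probability at least $1-Ce^{-L}$.
\end{theorem}

\begin{proof}
In both cases $I(h)\le h/\eps$, so $\eps L/h\le c_1\sigma$. By \eqref{eq:clock}, $\sum_{j\le k}\vartheta_j\le4L$ for $k=\min(\tau,K)$. Hence $k\le8L/h<K$ if $c_1$ is small, and so $\tau<K$.

Let $\nu$ be the first $j\le\tau$ at which one of the partial sums exceeds $\sigma$, or $\nu=\tau$ if there is none. The event $\{j\le\nu\}$ is predictable, and Lemma~\ref{lem:step} applies for $j\le\nu$. The remainders in that lemma add up to $O(\eps L/h)$, which is at most $\sigma/2$. It remains to bound the partial sums of $\vec f_j^\T\vec n_j$ over $j\le\nu$ by $\sigma/2$.

In the arbitrary case, $\sqrt{\vartheta_j}\le\vartheta_j\sqrt{2/h}$, so these sums are $O(\eps L/h^{3/2})=O(c_1\sigma)$. In the unbiased case they form martingales. The increments have predictable bounds $C\eps\sqrt{\vartheta_j}/h$, whose squares sum to $O(\eps^2L/h^2)$. The maximal Azuma--Hoeffding inequality bounds the probability of failure by $C\exp(-c\sigma^2h^2/(\eps^2L))\le Ce^{-L}$.
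\end{proof}

Say that a Jacobi matrix $\vec J$ \emph{continues step $\tau$} if its first $\tau$ diagonal entries and first $\tau$ off-diagonal entries are the computed ones. If $\beta_\tau=0$, this means $\vec J=\vec T_\tau$. When $\tau<K$, every $\vec T_k$ with $k\ge K$ continues step $\tau$. This is why later steps will not matter.

For such a matrix write $\vec G=(\vec J-\zeta)^{-1}$ and $m_{\vec J}=\vec G_{11}$. Extend $\psi_j$, $\chi_j$ and the quantities built from them using the entries of $\vec J$. At $M=m_{\vec J}$ we have the standard formulas
\begin{equation}\label{eq:green}
 \vec G_{il}=\psi_i\chi_l\quad(i\le l),\qquad S_j=\sum_{i\ge j}|\chi_i|^2 .
\end{equation}
Let $u_j^*$ be the coordinate of $m_{\vec J}$ at index $j$. By \eqref{eq:disc} and \eqref{eq:green},
\begin{equation}\label{eq:trivial}
 |u_j^*|\le1,\qquad h^2N_jS_j(m_{\vec J})\le1 .
\end{equation}

\begin{lemma}[Continuations]\label{lem:cont}
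If the run is steady at $(\zeta,L)$ and $\vec J$ continues step $\tau$, then
\[
 |m_{\vec J}-M_\tau|\lesssim e^{-L}/h,\qquad |u_j^*-\sa_j|\lesssim\sigma+N_je^{-L}\quad(j\le\tau).
\]
\end{lemma}

\begin{proof}
If $\beta_\tau>0$, then $N_{\tau+1}>e^L$. At index $\tau+1$ the coordinates of $m_{\vec J}$ and $M_\tau$ are both $O(1)$, by \eqref{eq:trivial} and Lemma~\ref{lem:step}. This gives the first bound. If $\beta_\tau=0$, then $\beta_\tau\chi_{\tau+1}(m_{\vec J})=0$, so $m_{\vec J}$ is a root of $\Phi_\tau$. The derivative there is $\sbb^++2\scc^+u_\tau^*=-1+O(\sigma)$, so $m_{\vec J}=M_\tau$.

Summation by parts gives $hN_j|M_\tau-M_j|\le2\sigma$. The second bound follows, since $M_j$ has coordinate $\sa_j+O(\sigma)$.
\end{proof}

The root $M_j$ also satisfies a relative bound, which will control the weights of the backward model.

\begin{lemma}[Relative drift of the root]\label{lem:relative}
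In the setting of Theorem~\ref{thm:drift}, with $\nu$ as in its proof and $c_1$ small enough, $\E|M_\nu-M_0|\lesssim(\Im M_0)/I(h)$.
\end{lemma}

\begin{proof}
For $j\le\nu$ put $s_j=S_{j+1}(M_j)$ and $\eta_j=|\chi_j(M_{j-1})|^2$. Put $\eta_0=1$, and note that $s_0=(\Im M_0)/h=\norm{\vec R\vec v_1}^2\gtrsim1$. At $z=d_j+\rho_j/u^+$ we have $P^+=0$ and $(P^+)'=\sqrt{\Delta_j}$. So \eqref{eq:ward} gives
\[
 \norm{\vec R\vec W_j(M_j)}^2=s_j\Re\sqrt{\Delta_j},
\]
and this also holds for $j=0$. In particular $s_j\ge0$. Since $|u^+|\lesssim|u^-|$ at step $j-1$, we have $|\beta_{j-1}\chi_{j-1}(M_{j-1})|^2\lesssim\eta_{j-1}$. Hence $hs_{j-1}\lesssim\eta_j+\eta_{j-1}$, and Lemma~\ref{lem:conserve} at $M=M_{j-1}$ gives
\[
 \Phi_j(M_{j-1})=-2\chi_j\vec f_j^\T\vec R\vec W_{j-1}+O\bigl(\eps(\eta_j+\eta_{j-1})\bigr).
\]
The left side is $M_{j-1}-M_j$ times $\sbb^++\scc^+(u^-+u^+)$. By Lemma~\ref{lem:step}, this factor is $-\sqrt{\Delta_{j-1}}+O(\eps\sqrt{\vartheta_j}/h)$. Therefore
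\begin{equation}\label{eq:dM}
 M_j-M_{j-1}=\vec f_j^\T\vec m_j+O\Bigl(\eps(\eta_j+\eta_{j-1})+\frac{\eps^2}h\sqrt{\eta_js_{j-1}\vartheta_j}\Bigr),
\end{equation}
where $\vec m_j$ is predictable and $\norm{\vec m_j}^2\lesssim\eta_js_{j-1}$.

Let $\Omega=\max_{0\le j\le\nu}s_j+\sum_{j=0}^\nu\eta_j$, a bounded random variable. For any predictable numbers $\gamma_j=O(1/h)$, we claim that
\begin{equation}\label{eq:doob}
 \E\max_{k\le\nu}\Bigl|\sum_{j\le k}\gamma_j(M_j-M_{j-1})\Bigr|^2\lesssim\frac{\E\,\Omega^2}{I(h)^2}.
\end{equation}
By Cauchy--Schwarz and $\sum\vartheta_j\le4L$, the remainders in \eqref{eq:dM} add up to $O(\eps\Omega)$. For the main terms in the unbiased case, use Doob's inequality and $\sum\norm{\vec m_j}^2\lesssim\Omega^2$. In the arbitrary case, use $\norm{\vec m_j}\lesssim(\eta_j+\eta_{j-1})/\sqrt h$. This proves \eqref{eq:doob}.

By \eqref{eq:disc}, $S_{j+1}$ is a concave function of $M$, and its gradient at $M_{j-1}$ is predictable and $O(1/h)$. Its value there is $s_{j-1}-\eta_j$. Thus, for suitable $\gamma_j$,
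\[
 s_j+\eta_j\le s_{j-1}+\Re\bigl(\gamma_j(M_j-M_{j-1})\bigr).
\]
Summing and using \eqref{eq:doob} gives $\E\,\Omega^2\lesssim s_0^2+\E\,\Omega^2/I(h)^2$. Since $1/I(h)\le c_1$, we conclude that $\E\,\Omega^2\lesssim s_0^2$. Now apply \eqref{eq:doob} with $\gamma_j=1/h$.
\end{proof}

\section{A backward model}\label{sec:backward}

\subsection{Outline}

So far the location of $x$ relative to $\spec(\vec A)$ has played no role. Now take $x$ in a gap, with $|x|\le12$, and set
\[
 h=\sigma\dist(x),\qquad \zeta=x+\ii h,\qquad \zeta'=x+2\ii h .
\]
Undecorated quantities refer to $\zeta$. By comparing the discriminants at $\zeta$ and $\zeta'$, we first improve the general bound $h^2N_jS_j\le1$ to a small constant. A Hardy inequality then shows that the leading columns of $\vec G$ have norm well below $1/h$. Eigenvectors of $\vec J$ with eigenvalues near $x$ must therefore be concentrated at later indices. An exponential weight, as in the argument of Combes and Thomas \cite{CT73}, shows that their first components are exponentially small.

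\subsection{The resolvent inside a gap}

\begin{lemma}\label{lem:gap}
There are absolute choices of $\sigma$ and $L_0$ with the following property. Let $L\ge L_0$, let the run be steady at $(\zeta,L)$ and at $(\zeta',L)$, and let $\vec J$ continue step $\tau(\zeta,L)$. Then
\[
 h^2N_jS_j(m_{\vec J})\le1/400\qquad\text{whenever }N_j\le e^{L/4}.
\]
\end{lemma}

\begin{proof}
We have $N_j/N_{j-1}=1+\norm{\beta_{j-1}(\vec T_{j-1}-\zeta)^{-1}\vec e_{j-1}}^{-2}$. Replacing $\zeta$ by $\zeta'$ increases the last term by a factor of at most $4$. Hence $N_j(\zeta')\le N_j(\zeta)^4\le e^L$, and both $\Delta_j(\zeta)$ and $\Delta_j(\zeta')$ are within $\sigma$ of $1$.

Let $U=U_1+\ii U_2$ be the polynomial \eqref{eq:U}, where $U_1,U_2$ have real coefficients. Let $\widetilde U$ be obtained from $U$ by replacing $\vec R$ with $\vec R'=(\vec A-\zeta')^{-1}$ in $P^+$, keeping $d_j$ and $\rho_j$. Then $\disc U=\Delta_j(\zeta)$ and $\disc\widetilde U=\Delta_j(\zeta')$. For $\lambda\in\spec(\vec A)$ we have $(\lambda-\bar\zeta)/(\lambda-\zeta')=1+O(\sigma)$. So for every real vector $\vec X$,
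\[
 \vec X^\T(\vec R'-\vec R)\vec X=\ii h\,\vec X^\T\vec R\vec R'\vec X=\ii h\norm{\vec R\vec X}^2(1+O(\sigma)).
\]
By \eqref{eq:ward}, $\widetilde U(\omega)-U(\omega)=\ii U_2(\omega)(1+O(\sigma))$ for real $\omega$. The coefficients of $U$ are $O(1)$. Evaluating at $\omega=0,\pm1$ thus shows that $\widetilde U=U_1+2\ii U_2+O(\sigma)$, coefficient by coefficient. Consequently
\[
 \Re\Delta_j(\zeta)=\disc U_1-\disc U_2,\qquad
 \Re\Delta_j(\zeta')=\disc U_1-4\disc U_2+O(\sigma),
\]
and so $\disc U_2=O(\sigma)$.

By Lemma~\ref{lem:step}(a), the coefficients of $U_2$ are within $O(\sigma)$ of those of $(\Im\sa)\omega^2-2(\Re\sa)\omega+1-\Im\sa$. Hence $\Im\sa-|\sa|^2=O(\sigma)$. Also $\theta_j|\sa|=h|\vec v_j^\T\vec R\vec v_j|\lesssim\sigma$. By \eqref{eq:disc} and Lemma~\ref{lem:cont},
\[
 h^2N_jS_j(m_{\vec J})=\Im u_j^*-|u_j^*|^2+\theta_j|u_j^*|^2\lesssim\sigma+e^{-3L/4}.
\]
Choose $\sigma$ small and $L_0$ large.
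\end{proof}

From now on $\sigma$ is fixed, with $\sigma\le1/26$ so that $2h\le1$.

\begin{lemma}[Exponentially small weight]\label{lem:hardy}
Under the hypotheses of Lemma~\ref{lem:gap}, let $\vec E$ project onto the coordinates $j$ with $N_j\le e^{L/4}$. Then $\norm{\vec G\vec E}\le1/(5h)$, and the spectral measure of $(\vec J,\vec e_1)$ gives weight at most $50e^{-L/8}$ to $[x-h,x+h]$.
\end{lemma}

\begin{proof}
We use the discrete form of Muckenhoupt's Hardy inequality \cite{Muc72}. Given nonnegative $a_i,b_l$, put $A_l=\sum_{i\le l}a_i^2$, $B_l=\sum_{i\ge l}b_i^2$ and $H^2=\max_lA_lB_l$. Then the triangular matrix with entries $a_ib_l$, $i\le l$, has norm at most $2H$. Indeed, $\sum_{i\le l}a_i^2A_i^{-1/2}\le2A_l^{1/2}$ and $\sum_{l\ge i}b_l^2B_l^{-1/2}\le2B_i^{1/2}$, so by Cauchy--Schwarz
\[
 \sum_lb_l^2\Bigl|\sum_{i\le l}a_iy_i\Bigr|^2
 \le2\sum_i|y_i|^2A_i^{1/2}\sum_{l\ge i}b_l^2A_l^{1/2}\le4H^2\norm{\vec y}^2 .
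\]

Write $\Lambda=e^{L/4}$, let $k$ be the last index with $N_k\le\Lambda$, and put $H_0=1/(20h)$. Then $N_jS_j\le H_0^2$ for $j\le k$. By \eqref{eq:green}, each of the two triangular parts of $\vec G\vec E$ has norm at most $2H_0$. This is the first claim.

Let $\vec D$ be diagonal with entries $\min(N_j,\Lambda)^{-1/4}$. Below the diagonal, the entries of $\vec D\vec G\vec E\vec D^{-1}$ are no larger in modulus than those of $\vec G\vec E$. On and above the diagonal they are $N_i^{-1/4}\psi_i\cdot\chi_lN_l^{1/4}$ for $l\le k$, and
\[
 \sum_{i\le l}|\psi_i|^2N_i^{-1/2}\le2N_l^{1/2},\qquad
 \sum_{i=l}^k|\chi_i|^2N_i^{1/2}\le H_0\sum_{i\ge l}|\chi_i|^2S_i^{-1/2}\le2H_0S_l^{1/2}.
\]
Thus $\norm{\vec D\vec G\vec E\vec D^{-1}}\le2H_0+4H_0=0.3/h$.

Next consider $\vec D\vec G(\vec I-\vec E)$, which is zero if $\vec E=\vec I$. Its first $k$ rows form a matrix of rank one and norm at most $(2N_k^{1/2}S_{k+1})^{1/2}$. Here $S_{k+1}\le1/(h^2\Lambda)$ by \eqref{eq:trivial}. The remaining rows have norm at most $\Lambda^{-1/4}\norm{\vec G}$. So $\norm{\vec D\vec G(\vec I-\vec E)}\le(1+\sqrt2)\Lambda^{-1/4}/h$.

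Let $\vec\Pi$ be the spectral projector of $\vec J$ for $[x-h,x+h]$. Then $\vec\Pi=\vec G\vec\Pi\cdot(\vec J-\zeta)\vec\Pi$ and $\norm{(\vec J-\zeta)\vec\Pi}\le\sqrt2h$. Splitting $\vec G=\vec G\vec E+\vec G(\vec I-\vec E)$ gives
\[
 \norm{\vec D\vec\Pi}\le0.3\sqrt2\,\norm{\vec D\vec\Pi}+(2+\sqrt2)\Lambda^{-1/4}.
\]
Hence $\norm{\vec D\vec\Pi}\le7\Lambda^{-1/4}$. Since $\vec D\vec e_1=\vec e_1$, the weight $\norm{\vec\Pi\vec e_1}^2$ is at most $49\Lambda^{-1/2}$.
\end{proof}

\subsection{The backward theorem}

Write $m_k(\zeta)=\vec e_1^\T(\vec T_k-\zeta)^{-1}\vec e_1$ and $m_{\vec A}(\zeta)=\vec v_1^\T(\vec A-\zeta)^{-1}\vec v_1$.

\begin{theorem}[Backward model for every iteration count]\label{thm:main}
Let $K=\lfloor c_0/\eps\rfloor$. For every step $j$ and every $k\ge\max(j,K)$, exact Lanczos applied to $(\vec T_k,\vec e_1)$ produces the computed $\vec T_j$. All of these problems are close to $(\vec A,\vec v_1)$ in the following sense.
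\begin{enumerate}
\item[(i)] \emph{Eigenvalues.} For every gap $\Gamma$ and every $0<t\le1$,
\[
 \E\sup_{k\ge K}\mu_k\bigl(\{x\in\Gamma:\dist(x)\ge t\}\bigr)\le Ce^{-cI(t)} .
\]
\item[(ii)] \emph{Weights.} For every $\zeta=x+\ii h$ with $|x|\le12$ and $0<h\le1$,
\[
 \E\sup_{k\ge K}|m_k(\zeta)-m_{\vec A}(\zeta)|\le C\Bigl(\frac{\Im m_{\vec A}(\zeta)}{I(h)}+\frac{e^{-cI(h)}}h\Bigr).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion holds because $\vec T_j$ is a leading block of the Jacobi matrix $\vec T_k$.

For (i) we may assume $I(t)\ge1$. Let $x\in\Gamma\cap[-12,12]$, $h=\sigma\dist(x)$ and $L=c_1\sigma I(h)$. Apply Theorem~\ref{thm:drift} at $\zeta$ and $\zeta'$. When the run is steady at both points, Lemma~\ref{lem:hardy} applies to all $\vec T_k$ with $k\ge K$ at once. Thus
\[
 \E\sup_{k\ge K}\mu_k([x-h,x+h])\lesssim e^{-L/8}\le e^{-cI(\dist(x))},
\]
where the bound is trivial if $L<L_0$. The points of $\Gamma\cap[-12,12]$ with $2^it\le\dist(x)\le2^{i+1}t$ form at most two intervals of length at most $2^it$. They are covered by $O(1)$ intervals $[x-h,x+h]$ centered at such points. Since $I(2^it)\ge2^iI(t)$, the sum over $i\ge0$ is $O(e^{-cI(t)})$.

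It remains to treat $|x|>12$. For $k\ge K$ we have $\norm{\vec T_k^{K-1}\vec e_1}=\norm{\vec T_K^{K-1}\vec e_1}\le6^{K-1}$. By Markov's inequality, $\mu_k(\{|x|>12\})\le4^{1-K}\lesssim e^{-c/\eps}$. This proves (i).

For (ii), let $L=c_1\sigma I(h)$. We always have $|m_k-m_{\vec A}|\le3/h$. This handles the case $L<1$, and also the event that the run is not steady at $(\zeta,L)$. On the complementary event $\nu=\tau$, and Lemma~\ref{lem:cont} gives $|m_k-m_{\vec A}|\le|M_\nu-M_0|+Ce^{-L}/h$ for all $k\ge K$. Now use Lemma~\ref{lem:relative}.
\end{proof}

\begin{remark}
Consider the unbiased case. At most $2+1/t$ gaps contain a point at depth $t$. So the total expected weight farther than $C\eps\log(1/\eps)$ from $\spec(\vec A)$ is below any prescribed power of $\eps$, whatever $n$ and $k\ge K$ are. For the weights, recall that $\pi^{-1}\Im m(x+\ii h)$ is the spectral density smoothed at resolution $h$. Part (ii) says that the two densities agree to \emph{relative} accuracy $O(\eps/h)$ for all $h\ge C\eps\log(1/\eps)$.
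\end{remark}

\subsection{Minimax bounds and linear systems}

Greenbaum's theorem is mostly used to bound a polynomial on her intervals. Here the intervals are replaced by a weight that does not depend on the degree.

\begin{corollary}[Weighted minimax bound]\label{cor:minimax}
Let $0<\delta<1$. With probability at least $1-\delta$, every real polynomial $p$ satisfies
\[
 \int p^2\,d\mu_K\le\frac{C\min(n,1/\eps)}{\delta}\,\max_{|x|\le6}\ p(x)^2e^{-cI(\dist(x))}.
\]
\end{corollary}

\begin{proof}
The measure $\mu_K$ is supported in $[-6,6]$, where $\dist(x)\le7$. After decreasing $c$, Theorem~\ref{thm:main}(i) holds for all $t\le7$. Integrating this tail bound, and halving $c$, shows that each gap contributes $O(1)$ to $\E\int e^{cI(\dist(x))}d\mu_K$. The points with $\dist(x)\le\eps$ contribute $O(1)$ in total, and only $O(\min(n,1/\eps))$ gaps contain other points. Apply Markov's inequality.
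\end{proof}

Now let $\vec A$ be nonsingular, with condition number $\kappa=\norm{\vec A^{-1}}$, and consider $\vec A\vec x=\vec b$ with $\vec b=\vec v_1$. The Lanczos solver stops at the first step $k$ at which $\vec T_k$ is nonsingular and $\vec y=\vec T_k^{-1}\vec e_1$ satisfies $\beta_k|y_k|\le\eps$. It returns $\vec x_k=\vec V_k\vec y$. We take the tridiagonal solve and this last product to be exact. Errors made there do not affect the recurrence, and they are studied in \cite{SVM00}.

\begin{theorem}[Convergence and attainable accuracy]\label{thm:solve}
Suppose $I(1/\kappa)\ge C_1\log(1/\eps)$, where $C_1$ is a sufficiently large absolute constant, and let $\eps\le\delta<1$. With probability at least $1-\delta$, the solver stops after $k\lesssim\kappa\log(1/\eps)$ steps, and after $k\lesssim\sqrt\kappa\log(1/\eps)$ steps if $\vec A$ is positive definite. On the same event,
\[
 \frac{\norm{\vec b-\vec A\vec x_k}}{\norm{\vec A}\norm{\vec A^{-1}\vec b}}\lesssim
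 \begin{cases}\delta^{-1}\eps\sqrt{\log(1/\eps)}&\text{in the unbiased case},\\ \eps\sqrt k&\text{in the arbitrary case}.\end{cases}
\]
\end{theorem}

\begin{proof}
We discard four events, each of probability at most $\delta/4$. Write $\varphi_j=\psi_j(0)$ and $N_j(0)=\sum_{i\le j}\varphi_i^2$. At a nonterminal step $j$, the stopping rule says exactly that $|\varphi_{j+1}|\ge1/\eps$. Hence $N_j(0)\le\eps^{-3}$ whenever $j\le K$ and the solver has not stopped before step $j$.

\emph{Step 1: the solver stops.}
Let $k_1=\lceil C\kappa\log(1/\eps)\rceil$. Let $p$ be the Chebyshev polynomial of degree $\lfloor k_1/2\rfloor$ in $x^2$ for the interval $[1/(4\kappa^2),36]$, scaled so that $p(0)=1$. Then $|p|\le\eps^3$ for $1/(2\kappa)\le|x|\le6$. For smaller $|x|$ we have $|p|\le1$ and $\dist(x)\ge1/(2\kappa)$.

If $\vec A$ is positive definite, take instead $k_1=\lceil C\sqrt\kappa\log(1/\eps)\rceil$ and the scaled Chebyshev polynomial of degree $k_1$ for $[1/(2\kappa),6]$. It is at most $\eps^3$ in modulus there. To the left of that interval $\dist(x)\ge1/(2\kappa)$, and
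\[
 \log|p(x)|\lesssim k_1\sqrt{\dist(x)}\lesssim\kappa\dist(x)\log(1/\eps),\qquad
 I(\dist(x))\gtrsim\kappa\dist(x)I(1/\kappa).
\]

In both situations a large $C_1$ ensures that $k_1<K$ and that $p^2e^{-cI(\dist(x))}\le\eps^6$ on $[-6,6]$. Corollary~\ref{cor:minimax}, with $\delta/4$ in place of $\delta$, gives $\int p^2d\mu_K<\eps^3$.

Suppose the solver has not stopped by step $\min(k_1,k_*)$. If $k_*>k_1$, expanding $p$ in the orthonormal polynomials gives $\int p^2d\mu_K\ge1/N_{k_1+1}(0)\ge\eps^3$. If $k_*\le k_1$, then $\vec T_{k_*}$ is singular, and $\mu_K$ has an atom of weight $1/N_{k_*}(0)\ge\eps^3$ at $0$. Both are impossible, so $k\le k_1$.

\emph{Step 2: the size of $\vec y$.}
Take $x=0$, $h=\sigma/\kappa$ and $L=c_1\sigma I(h)\ge cC_1\log(1/\eps)$. Discard the event that the run fails to be steady at $(\zeta,L)$ or at $(\zeta',L)$. We claim that $N_k(\zeta)\le e^{L/4}$.

Otherwise $\tau(\zeta,L/4)<k$. Then Lemma~\ref{lem:hardy} applies, at level $L/4$, to $\vec T_k$ with any value in its last diagonal entry. For $|t|<h$ with $\psi_k(t)\neq0$, that entry can be chosen to make $t$ an eigenvalue, with weight $1/N_k(t)$. Letting $t\to0$ gives $N_k(0)\ge e^{L/32}/50>\eps^{-3}$, a contradiction.

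Now take $\vec J=\vec T_K$ and pad $\vec y$ with zeros. Then $\vec E\vec y=\vec y$ and $(\vec J-\ii h)\vec y=\vec e_1-\ii h\vec y+\beta_ky_k\vec e_{k+1}$. By Lemma~\ref{lem:hardy},
\[
 \norm{\vec y}\le\norm{\vec G\vec e_1}+\norm{\vec y}/5+\eps/h .
\]
By Theorem~\ref{thm:main}(ii), $\norm{\vec G\vec e_1}^2=\Im m_K(\zeta)/h$ has expectation $O(\norm{\vec A^{-1}\vec b}^2)$. Also $\eps/h\le1\lesssim\norm{\vec A^{-1}\vec b}$. After discarding a third event, $\norm{\vec y}\le Y:=C\delta^{-1/2}\norm{\vec A^{-1}\vec b}$. In the arbitrary case the factor $\delta^{-1/2}$ is absent.

\emph{Step 3: the residual.}
With $\vec F=[\vec f_1,\ldots,\vec f_k]$, we have $\vec A\vec x_k-\vec b=\beta_ky_k\vec v_{k+1}+\vec F\vec y$. The first term is $O(\eps)$. The bound $\norm{\vec F}\lesssim\eps\sqrt k$ settles the arbitrary case.

In the unbiased case $\vec y$ depends on the errors, so we change basis. Let $r_j=\varphi_j/\sqrt{N_j(0)}$, let $\vec a_j$ be the unit vector along $(\varphi_1,\ldots,\varphi_j,0,\ldots)$, and let $\vec Z_j=\sum_{i\le j}\varphi_i\vec f_i/\sqrt{N_j(0)}$, with $\vec Z_0=\vec0$. The vectors $(1-r_j^2)^{1/2}\vec e_j-r_j\vec a_{j-1}$, $2\le j\le k$, together with $\vec a_k$, form an orthonormal basis. Let $\xi_2,\ldots,\xi_k,\xi_*$ be the coordinates of $\vec y$ in this basis. Then
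\[
 \vec F\vec y=\sum_{j=2}^k\xi_j(1-r_j^2)^{1/2}\vec f_j+\Bigl(\xi_*\vec Z_k-\sum_{j=2}^k\xi_jr_j\vec Z_{j-1}\Bigr).
\]

The first $j-1$ equations of $\vec T_k\vec y=\vec e_1$ determine $(y_1,\ldots,y_j)$ up to a multiple of $\vec a_j$. Hence $\xi_j$ is predictable, and the first sum is a martingale. Stopped before $\sum\xi_j^2$ exceeds $Y^2$, it has second moment $O(\eps^2Y^2)$. This stopping has no effect when $\norm{\vec y}\le Y$.

The term in parentheses has norm at most $\norm{\vec y}\,Q_k^{1/2}$, where $Q_j=\norm{\vec Z_j}^2+\sum_{i\le j}r_i^2\norm{\vec Z_{i-1}}^2$. Since $\vec Z_j=(1-r_j^2)^{1/2}\vec Z_{j-1}+r_j\vec f_j$, the process $Q_j-\sum_{i\le j}r_i^2\norm{\vec f_i}^2$ is a martingale. Up to the stopping time $\min(k,k_1,k_*)$ we have $\sum_{i\le j} r_i^2\le1+\log N_j(0)\lesssim\log(1/\eps)$. So the expectation of $Q$ at that time is $O(\eps^2\log(1/\eps))$. By Markov's inequality, outside a fourth event, $\norm{\vec F\vec y}\lesssim\delta^{-1/2}\eps Y\sqrt{\log(1/\eps)}$.
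\end{proof}

\begin{remark}
The hypothesis says that $\kappa\eps\log(1/\eps)$ is small in the unbiased case, and that $\kappa^{3/2}\eps\log(1/\eps)$ is small in the arbitrary case. Epperly asks whether the Lanczos solver is forward stable on positive definite systems \cite[\S24.2]{Epp25}. For fixed $\delta$, Theorem~\ref{thm:solve} gives a relative forward error $O(\kappa\eps\sqrt{\log(1/\eps)})$, for indefinite systems as well. This is a partial answer, since it assumes unbiased errors and an exact final solve and loses a factor $\sqrt{\log(1/\eps)}$.
\end{remark}

\section{Two illustrations}\label{sec:examples}

In both examples only the products with $\vec A$ are inexact. They show sharpness within the model of Section~\ref{sec:setup}, and make no claim about a particular floating point format.

\begin{example}[Fixed intervals are impossible, and the scale $\eps$ is attained]\label{ex:walk}
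Let $\vec A=\vec I_2$ and $\vec v_1=\vec e_1$, let $\vec Q$ be the rotation by $\pi/2$, and let $\fl(\vec A\vec v_j)=\vec v_j+\eps_j\vec Q\vec v_j$ with $|\eps_j|\le\eps$. By induction $\alpha_j=1$ and $\vec z_j=(\eps_1+\cdots+\eps_j)\vec Q\vec v_j$. Thus $\beta_j=|\eps_1+\cdots+\eps_j|$. Any symmetric matrix for which exact Lanczos returns $\vec T_k$ has an eigenvalue at distance at least $\norm{\vec T_k-\vec I}\ge\max_{j<k}\beta_j$ from $1$.

For $\eps_j=\eps$ this distance is at least $(k-1)\eps$. Now take independent fair signs, with $\eps_1=\pm\eps/2$ and $\eps_j=\pm\eps$ afterwards. The errors are unbiased, the run never terminates, and the distance tends to infinity almost surely. So the tail in Theorem~\ref{thm:main}(i) cannot be replaced by a bound on the support. Moreover, for $k\ge3$ the second moment of $\mu_k$ about $1$ is $\beta_1^2=\eps^2/4$, and the fourth is $\beta_1^2(\beta_1^2+\beta_2^2)\le10\beta_1^4$. By the Paley--Zygmund inequality, weight at least $1/20$ lies at distance $\eps/4$ or more from $1$.
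\end{example}

\begin{example}[The scale $\eps^{2/3}$ is attained]
Let $n$ be large and odd, and let $\vec T$ be the $n\times n$ Jacobi matrix with zero diagonal and off-diagonal entries $1/2$. It has the unit null vector $\vec u=\sqrt{2/(n+1)}\,(1,0,-1,0,\ldots)^\T$. Its other eigenvalues have modulus at least $t=\sin(\pi/(n+1))$. Put $\vec A=\vec T+t\vec u\vec u^\T$, whose norm is close to $1$. Start from $\vec e_1$ and let $\fl(\vec A\vec e_j)=\vec T\vec e_j$.

Assumption~\ref{ass:kernels} holds with $\eps$ of order $n^{-3/2}$, and the run terminates with $\vec T_n=\vec T$. The eigenvalue $0$ of $\vec T$ lies at distance $t$ from $\spec(\vec A)$ and has weight $2/(n+1)$. Both numbers are of order $\eps^{2/3}$. So for arbitrary errors, Theorem~\ref{thm:main}(i) fails with $I(t)=t^a/\eps$ for every $a<3/2$. Here $\kappa^{3/2}\eps$ is of order one, and the solver never meets its stopping rule, because $|\varphi_j|\le1$ and $\vec T_n$ is singular. Thus the hypothesis of Theorem~\ref{thm:solve} in the arbitrary case is sharp up to the logarithm.
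\end{example}

\section*{AI usage}

This note was written by an AI system. Its proofs have not been machine-checked.

\begin{thebibliography}{MMS18}\small

\bibitem[Akh65]{Akh65} N.~I. Akhiezer. \emph{The Classical Moment Problem}. Oliver and Boyd, 1965.

\bibitem[Che26]{Che26} T.~Chen. A simple stability analysis of the Lanczos algorithm in finite precision arithmetic. arXiv:2608.21268.

\bibitem[CT73]{CT73} J.~M. Combes and L.~Thomas. Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators. \emph{Comm. Math. Phys.} 34 (1973).

\bibitem[CHM21]{CHM21} M.~P. Connolly, N.~J. Higham and T.~Mary. Stochastic rounding and its probabilistic backward error analysis. \emph{SIAM J. Sci. Comput.} 43 (2021).

\bibitem[DGK98]{DGK98} V.~Druskin, A.~Greenbaum and L.~Knizhnerman. Using nonorthogonal Lanczos vectors in the computation of matrix functions. \emph{SIAM J. Sci. Comput.} 19 (1998).

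\bibitem[Epp25]{Epp25} E.~N. Epperly. Make the most of what you have: Resource-efficient randomized algorithms for matrix computations. arXiv:2512.15929.

\bibitem[Gre89]{Gre89} A.~Greenbaum. Behavior of slightly perturbed Lanczos and conjugate-gradient recurrences. \emph{Linear Algebra Appl.} 113 (1989).

\bibitem[GS92]{GS92} A.~Greenbaum and Z.~Strako\v{s}. Predicting the behavior of finite precision Lanczos and conjugate gradient computations. \emph{SIAM J. Matrix Anal. Appl.} 13 (1992).

\bibitem[Kni96]{Kni96} L.~Knizhnerman. The simple Lanczos procedure: estimates of the error of the Gauss quadrature formula and their applications. \emph{Comput. Math. Math. Phys.} 36 (1996).

\bibitem[Kny26]{Kny26} A.~V. Knyazev. Two-sided bounds on minimal lifted backward errors and bright-dark geometry of Lanczos ghost clusters. arXiv:2612.49607.

\bibitem[MS06]{MS06} G.~Meurant and Z.~Strako\v{s}. The Lanczos and conjugate gradient algorithms in finite precision arithmetic. \emph{Acta Numer.} 15 (2006).

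\bibitem[Muc72]{Muc72} B.~Muckenhoupt. Hardy's inequality with weights. \emph{Studia Math.} 44 (1972).

\bibitem[MMS18]{MMS18} C.~Musco, C.~Musco and A.~Sidford. Stability of the Lanczos method for matrix function approximation. \emph{Proc. SODA}, 2018.

\bibitem[Pai76]{Pai76} C.~C. Paige. Error analysis of the Lanczos algorithm for tridiagonalizing a symmetric matrix. \emph{J. Inst. Math. Appl.} 18 (1976).

\bibitem[Pai80]{Pai80} C.~C. Paige. Accuracy and effectiveness of the Lanczos algorithm for the symmetric eigenproblem. \emph{Linear Algebra Appl.} 34 (1980).

\bibitem[Pai10]{Pai10} C.~C. Paige. An augmented stability result for the Lanczos Hermitian matrix tridiagonalization process. \emph{SIAM J. Matrix Anal. Appl.} 31 (2010).

\bibitem[Pai19]{Pai19} C.~C. Paige. Accuracy of the Lanczos process for the eigenproblem and solution of equations. \emph{SIAM J. Matrix Anal. Appl.} 40 (2019).

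\bibitem[Rag92]{Rag92} O.~Ragnisco. A discrete Neumann system. \emph{Phys. Lett. A} 167 (1992).

\bibitem[Sin26]{Sin26} M.~Sinha. Finite-precision symmetric Krylov methods: Exact rounding examples, block Paige identities, and a variable-block Lanczos model. arXiv:2609.08066.

\bibitem[SVM00]{SVM00} G.~L.~G. Sleijpen, H.~A. van der Vorst and J.~Modersitzki. Differences in the effects of rounding errors in Krylov solvers for symmetric indefinite linear systems. \emph{SIAM J. Matrix Anal. Appl.} 22 (2000).

\end{thebibliography}

\end{document}
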